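\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\GE}{\Gamma_{\!\mathrm{E}}}

\begin{document}

\title{Analytic forms for the observed $e^+e^-$ cross sections around a resonance including initial state radiation, vacuum polarization and energy spread}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cross section observed around a narrow resonance is a double convolution of the Born cross section with a radiative function and a Gaussian energy distribution. An exact form is known for the first convolution, with the Kuraev-Fadin function and a rational Born cross section. We obtain the double convolution as an exact, geometrically convergent series, at finite width and with the interference term. The vacuum polarization and the form factor stay inside the integral, and the radiative function may contain the complete second-order and the higher-order logarithmic corrections. We also give a finite form, made of parabolic cylinder functions and $n$ values of the unsmeared cross section, and prove an explicit bound on its error. For $e^+e^-\to\mu^+\mu^-$ within 50~MeV of $J/\psi$, with the Kuraev-Fadin function, the bound is below $10^{-6}$ of the continuum cross section for $n=2$ and below $10^{-9}$ for $n=3$. At fixed mass and energy spread, the profile $\chi^2$ of the branching fraction and the relative phase reduces to a quartic equation.

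\begin{description}
\item[Keywords] Initial state radiation, energy spread, vacuum polarization, analytic form.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

A final state produced near a vector quarkonium in $e^+e^-$ annihilation receives both a resonance and a continuum amplitude. Their interference affects the measured branching fractions even for $J/\psi$ and $\psi(3686)$~\cite{Wang2004,Guo2022}. Energy scans are therefore used to determine the branching fraction together with the phase between the strong and electromagnetic amplitudes~\cite{BES2019,BES2026}.

The function fitted to a scan contains three effects besides the Born cross section: initial state radiation (ISR), vacuum polarization (VP) and the spread of the center-of-mass (c.m.) energy. ISR is usually described by the radiative function of Kuraev and Fadin (KF)~\cite{KF}. ISR and the energy spread give two nested integrals, which must be recomputed at every step of the fit. The outer one is not a smooth average. For $J/\psi$ its integrand varies on the scale of the width, 92.6~keV, over a range of about 10~MeV.

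Early treatments of both integrals rest on the soft-photon form of the radiative function~\cite{Azimov,Greco,Jackson}. At zero width and without interference, the result is a parabolic cylinder function of real argument~\cite{Azimov,KEDR}. Without ISR, the Gaussian average gives the relativistic Voigt profile~\cite{Kycia}. For the ISR integral alone, Cahn treated the exponentiated part of the KF function~\cite{Cahn}, and further terms and phase space factors were later included approximately~\cite{Todyshev,Fast,Zhou2017}.

The closest work to ours is that of Liu, Zhang and Zhou~\cite{LZZ}. They integrated the full KF function exactly against the Born cross sections for $\mu^+\mu^-$ and five pions, and showed that approximate forms can bias a branching fraction by a few percent. Their result has four restrictions. The energy spread is left as an integral. The VP factor is taken out of the ISR integral, with an error of order $10^{-4}$. The Born cross section is rational. Finally, the corrections beyond the KF function~\cite{BNB,Blumlein,Ablinger,Arbuzov}, which they note are needed at the 0.1\% level, are not included.

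In this paper we lift these restrictions. Section~\ref{sec:isr} shows that all the rapid energy dependence after ISR lies in one elementary function, which is the same for every final state. Section~\ref{sec:vp} includes VP and general form factors. Section~\ref{sec:spread} performs the Gaussian convolution and gives the main results, Eqs.~\eqref{eq:exact}, \eqref{eq:finite} and~\eqref{eq:bound}. Section~\ref{sec:fit} treats the fit, and Section~\ref{sec:end} contains the discussion. Appendices~\ref{app:isr} and~\ref{app:coef} collect the explicit forms, and Appendix~\ref{app:err} proves the error bound. All precision figures for the new forms are analytic upper bounds; no numerical tests or timings are reported.

\section{ISR corrected cross sections with a general radiative function}\label{sec:isr}

Let $E$ be the c.m. energy of a collision, $s=E^2$, and $s_0=W_{\min}^2>0$ the lower cut on the squared mass of the final state. The ISR corrected cross section is
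\begin{equation}\label{eq:isr}
\sigma_{\rm ISR}(E)=\int_0^{b}\dd x\,F(x,E)\,\sigma_{\rm Born}\big(s(1-x)\big),\qquad b=1-\frac{s_0}{s}.
\end{equation}
Near a resonance of mass $M$ and width $\Gamma$, the sum of the continuum, resonance and interference terms can be written as
\begin{equation}\label{eq:born}
\sigma_{\rm Born}(s)=C(s)+2\re\frac{g(s)}{s-\mu^2},\qquad \mu^2=M^2-iM\Gamma,\quad \re\mu>0,
\end{equation}
with $C$ real. The functions $C$ and $g$ are given in Section~\ref{sec:vp}. Here we need only the following condition.

\emph{Condition B.} For some $d\le1/20$ with $0<\Gamma\le dM/5$ and $s_0\le s_d\equiv(1-8d)M^2$, the functions $C$ and $g$ are holomorphic on the closed disc $\mathcal D=\{|s-M^2|\le8dM^2\}$, and are bounded and piecewise continuous on $[s_0,s_d]$.

The KF function is~\cite{KF,LZZ}
\begin{align}
F(x,E)&=\beta(1+\delta)x^{\beta-1}+f_0(x)+f_1(x)\log x,\qquad f_1(x)=-\beta^2\Big(1-\frac x2\Big),\nonumber\\
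f_0(x)&=-\beta\Big(1-\frac x2\Big)-\frac{\beta^2}{8}\left[\frac{1+3(1-x)^2}{x}\log(1-x)+6-x\right],\label{eq:KF}
\end{align}
where $\beta=\kappa[\log(E/m_e)-\frac12]$, $\kappa=4\alpha/\pi$ and $\delta=\frac34\beta+\frac\alpha\pi(\frac{\pi^2}3-\frac12)+\beta^2(\frac9{32}-\frac{\pi^2}{12})$. We allow a larger class.

\emph{Condition R.} $F$ is a finite sum of terms of the four types on the left of Eq.~\eqref{eq:hat} below. The coefficients $\varphi$ and the exponent $\beta(E)$ are real for real arguments, and holomorphic for $|x|<1$ and $|E-\mu|\le|\mu|/4$. On this disc $\re\beta<1$ and $|\beta(E)-\beta_0|\le\epsilon<\re\beta_0$, where $\beta_0=\beta(\mu)$.

To $F$ we associate a function $\hat F(z,E)$, term by term:
\begin{align}
\varphi(x,E)\,x^{\beta-1}\log^kx&\ \longrightarrow\ -\varphi(z,E)\,\partial_\nu^k\left[\frac{\pi(-z)^{\nu-1}}{\sin\pi\nu}\right]_{\nu=\beta},\nonumber\\
\varphi(x,E)\log^kx&\ \longrightarrow\ \varphi(z,E)\,P_k\big(\log(-z)\big),\nonumber\\
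\varphi(E)\,\delta_{\rm D}(x)&\ \longrightarrow\ \varphi(E)/z,\nonumber\\
\varphi(E)\,[x^{-1}\log^kx]_+&\ \longrightarrow\ \varphi(E)\,P_k\big(\log(-z)\big)/z.\label{eq:hat}
\end{align}
Here $\delta_{\rm D}$ is the Dirac distribution, principal branches are used, and the polynomials $P_k$ are defined by
\begin{equation}\label{eq:P}
\frac{\pi e^{\nu L}}{\sin\pi\nu}=\frac1\nu+\sum_{k\ge0}\frac{\nu^k}{k!}P_k(L),\qquad P_0=L,\quad P_1=\frac{L^2}2+\frac{\pi^2}6 .
\end{equation}
For the KF function, with $\mathcal K(\beta)=(1+\delta)\pi\beta/\sin\pi\beta$,
\begin{equation}\label{eq:KFhat}
\hat F=-\mathcal K(\beta)(-z)^{\beta-1}+f_0(z)\log(-z)+f_1(z)P_1\big(\log(-z)\big).
\end{equation}

A harmonic polylogarithm of argument $1-x$ is a polynomial in $\log x$ whose coefficients are holomorphic for $|x|<1$~\cite{HPL}. Condition R therefore covers every radiative function built from the above distributions and an integrable combination of harmonic polylogarithms, with rational coefficients singular only at $x=0,1,2$. For $s\gg m_e^2$ this is the form of the complete $O(\alpha^2)$ correction~\cite{BNB,Blumlein} and of the higher logarithmic orders~\cite{Ablinger}. The matching to exponentiation in Ref.~\cite{Arbuzov} adds a term of the first type and is covered as well.

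Under Conditions B and R, for real $E$ in the disc $\Omega=\{|E-M|\le dM\}$,
\begin{equation}\label{eq:split}
\sigma_{\rm ISR}(E)=\sigma_{\rm reg}(E)+2\re\big[\rho\,Y(E)\big],
\end{equation}
where $\sigma_{\rm reg}$ is holomorphic on all of $\Omega$ and
\begin{equation}\label{eq:Y}
\rho=\frac{g(\mu^2)}{\mu^2},\qquad Y(E)=\frac{\mu^2}{s}\hat F(z,E),\qquad z=1-\frac{\mu^2}{s}.
\end{equation}
The radius of $\Omega$ does not shrink with $\Gamma$. For $J/\psi$ and $d=1/20$ it is about 155~MeV.

To derive Eq.~\eqref{eq:split} we use the classical treatment of a Cauchy integral near an end point~\cite{Musk}. Equation~\eqref{eq:P} gives $P_k(L+i\pi)-P_k(L-i\pi)=2\pi iL^k$. For the first two types of terms it follows that $\hat F(x+i0)-\hat F(x-i0)=-2\pi iF(x)$ on $0<x<1$, and that $x\hat F(x)\to0$ as $x\to0$. Let $\psi$ be holomorphic for $|x|\le X<1$, and let $z$ lie inside this disc, off the segment $[0,X]$. Cauchy's formula for $\psi\hat F$ on the slit disc reads
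\begin{equation}\label{eq:keyhole}
\int_0^X\frac{F(x)\psi(x)}{z-x}\dd x=\psi(z)\hat F(z)-\frac1{2\pi i}\oint_{|x|=X}\frac{\hat F(x)\psi(x)}{x-z}\dd x .
\end{equation}
For the two distributions, we write Eq.~\eqref{eq:keyhole} for $x^{\nu-1}=\delta_{\rm D}(x)/\nu+\sum_k(\nu^k/k!)[x^{-1}\log^kx]_+$ and compare powers of $\nu$.

Now take $X=5d$ and $\psi(x)=g(s(1-x))$. Since $s(1-x)-\mu^2=s(z-x)$ and $\psi(z)=g(\mu^2)$, we obtain Eq.~\eqref{eq:split} with
\begin{align}
\sigma_{\rm reg}(E)&=\Big(\int_0^{5d}+\int_\ell\Big)\dd x\,F\,C(s')+H(E)+\overline{H(\bar E)},\nonumber\\
H(E)&=\int_\ell\dd x\,\frac{F\,g(s')}{s'-\mu^2}-\frac1{2\pi is}\oint_{|x|=5d}\dd x\,\frac{\hat F\,g(s')}{x-z}.\label{eq:reg}
\end{align}
Here $s'=s(1-x)$. Along the path $\ell$, $s'$ runs straight from $s(1-5d)$ to $s_d$ and then along the real axis to $s_0$.

It remains to check that Eq.~\eqref{eq:reg} is holomorphic for complex $E\in\Omega$. From $|\mu-M|\le\Gamma/2$ and $|\mu|\ge M$ we have
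\begin{equation}\label{eq:geo1}
|1-E/\mu|\le1.1d,\qquad |z|\le(1-1.1d)^{-2}-1\le2.4d .
\end{equation}
For $|x|\le5d$ the point $s'$ lies in $\mathcal D$, because $(1+d)^2(1+5d)<1+8d$. The inequalities $(1+d)^2(1-5d)\le1-3d$, $|s_d/s|\le(1-8d)/(1-d)^2\le1-6d$ and $\re s>s_d/2$ give, by convexity,
\begin{equation}\label{eq:geo2}
\re(\mu^2-s')\ge3dM^2,\qquad |1-x|\le1-5d,\qquad |x|<1\qquad\text{on }\ell .
\end{equation}
Thus no denominator vanishes, and $\ell$ avoids the singularities of $F$. On the second part of $\ell$ we use $s'$ as the integration variable, so that $C$ and $g$ do not depend on $E$. Every integral in Eq.~\eqref{eq:reg} is then holomorphic in $E$, as claimed.

\section{Vacuum polarization and form factor effects}\label{sec:vp}

With the nonresonant VP factor $v(s)=1/|1-\Pi_0(s)|$, the Born cross sections of Refs.~\cite{BES2019,LZZ} have the form
\begin{equation}\label{eq:model}
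\sigma_{\rm Born}(s)=p(s)\left|v(s)+\frac{a\,s}{s-\mu^2}\right|^2 .
\end{equation}
Let $a_0=3\sqrt{\Gamma_{ee}\Gamma_{\mu\mu}}/(\alpha M)$. For $\mu^+\mu^-$, $p=4\pi\alpha^2/(3s)$ and $a=a_0e^{i\phi}$. For $2(\pi^+\pi^-)\pi^0$, $p=4\pi\alpha^2\mathcal A^2/(3s^3)$ and $a=a_0(1+\mathcal C_2e^{i\Phi})$, where $\mathcal A/s$ is the form factor and $\mathcal C_2e^{i\Phi}$ is the ratio of the strong and electromagnetic amplitudes. Using $|s-\mu^2|^{-2}=\re[i/(s-\mu^2)]/(M\Gamma)$, we find Eq.~\eqref{eq:born} with
\begin{equation}\label{eq:Cg}
C=p\,v^2,\qquad g=p\,s\left[a\,v+\frac{i|a|^2s}{2M\Gamma}\right],\qquad
\rho=p(\mu^2)\left[a\,v(\mu^2)+\frac{i|a|^2\mu^2}{2M\Gamma}\right].
\end{equation}

The function $p$ need not be rational. It may contain a noninteger power of $s$, a phase space factor or a mass-dependent efficiency. These factors and VP affect the rapidly varying part of Eq.~\eqref{eq:split} only through the complex number $\rho$. The cut $W_{\min}$ does not affect that part at all.

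In practice $v$ is interpolated from a table. Condition B allows any spline below $s_d$ and requires one holomorphic expression, such as a polynomial, above $s_d$. The value $v(\mu^2)$ refers to that expression. Appendix~\ref{app:isr} gives $\sigma_{\rm ISR}$ exactly for such an interpolation and for every $F$ that satisfies Condition R.

The choice of interpolation is under control, also on the peak. The KF function is positive, since $F\ge\beta(x^{-1/2}-1+x/2)-\frac34\beta^2\ge\beta(\frac12-\frac34\beta)$. The square root of the observed cross section, Eq.~\eqref{eq:obs} below, is then a weighted $L^2$ norm of the amplitude in Eq.~\eqref{eq:model}. For any two bounded VP factors, smooth or not, the triangle inequality gives
\begin{equation}\label{eq:stab}
\left|\sqrt{\sigma_{\rm obs}[v]}-\sqrt{\sigma_{\rm obs}[\tilde v]}\right|\le\sqrt{\sigma_p}\,\sup|v-\tilde v| .
\end{equation}
The supremum is over the integration range, and $\sigma_p$ is the observed cross section for $\sigma_{\rm Born}=p$.

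\section{c.m. energy spread effect}\label{sec:spread}

For a nominal energy $W$ and a spread $S$, the observed cross section is
\begin{equation}\label{eq:obs}
\sigma_{\rm obs}(W)=\langle\sigma_{\rm ISR}\rangle_\lambda,\qquad
\langle f\rangle_\lambda=\int_{-\lambda}^{\lambda}\dd t\,\gamma(t)f(W+St),\qquad \gamma(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}} .
\end{equation}
As in Ref.~\cite{LZZ}, the Gaussian is cut at $\lambda$ standard deviations. We assume that this window lies inside $\Omega$, at a distance
\begin{equation}
R=dM-|W-M|-\lambda S>0
\end{equation}
from the boundary.

Both $z$ and the exponent $\beta$ depend on $E$, so $Y$ cannot be averaged directly. We introduce
\begin{equation}
u=1-\frac E\mu,\qquad L=\log2u,\qquad h(u)=\log\Big(1-\frac u2\Big)-2\log(1-u),
\end{equation}
for which $z=1-(1-u)^{-2}$ and $\log(-z)=L+h$. Then
\begin{equation}
Y=(2u)^{\beta_0-1}\Psi(u,L)+\Xi(u,L),
\end{equation}
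where $\Psi$ comes from the first line of Eq.~\eqref{eq:hat} and $\Xi$ from the other three. For the KF function $\beta=\beta_0+\kappa\log(1-u)$ and
\begin{equation}\label{eq:gen}
\Psi=-\frac{\mathcal K(\beta)}{1-u/2}\,e^{\beta h+(\beta-\beta_0)L},\qquad
\Xi=\frac{f_0(z)(L+h)+f_1(z)P_1(L+h)}{(1-u)^2}.
\end{equation}

For $|u|\le1/4$ we have $|z|\le7/9$. Condition R then shows that $e^{-(\beta-\beta_0)L}\Psi$ and $u\,\Xi$ are polynomials in $L$ whose coefficients are holomorphic for $|u|\le1/4$. We expand at fixed $L$, writing $\Psi=\sum A_m(L)u^m$ and $\Xi=\sum B_m(L)u^m$. Since $\beta-\beta_0=O(u)$, all the $A_m$ and $B_m$ are polynomials. Hence
\begin{equation}\label{eq:ym}
Y=\sum_{m\ge-1}y_m,\qquad y_m=u^m\left[(2u)^{\beta_0-1}A_m(L)+B_m(L)\right].
\end{equation}
The term $m=-1$ is present only if $F$ contains distributions, and $A_{-1}=0$.

Cauchy's estimate on $|u|=1/4$ bounds $|B_m|$ and $e^{-\epsilon|L|}|A_m|$ by $4^m$ times a fixed polynomial in $|L|$. Because $\re\beta_0-\epsilon>0$ and $\re\beta_0+\epsilon<2$, there is a constant $c$ such that
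\begin{equation}\label{eq:c}
|y_m|\le c\,|4u|^{m-1}\max(1,|8u|^2)
\end{equation}
for all $m$ and all $u\ne0$ with $|\arg u|\le5$ on the Riemann surface of the logarithm. In the window $|4u|\le0.22$, so Eq.~\eqref{eq:ym} converges uniformly there.

Every term can now be averaged. Define $U_\nu=\langle(2u)^\nu\rangle_\lambda$, which is entire in $\nu$. Each power of $L$ becomes a derivative with respect to $\nu$, so
\begin{equation}\label{eq:V}
V_m\equiv\langle y_m\rangle_\lambda=2^{-m}\left[A_m(\partial_\nu)U_\nu\big|_{\nu=\beta_0+m-1}+B_m(\partial_\nu)U_\nu\big|_{\nu=m}\right].
\end{equation}
The Taylor series of $\sigma_{\rm reg}$ at $W$ has radius at least $R+\lambda S$ and can also be averaged term by term. We arrive at the exact form
\begin{equation}\label{eq:exact}
\sigma_{\rm obs}(W)=\sum_{j\ge0}\frac{\langle t^{2j}\rangle_\lambda S^{2j}}{(2j)!}\,\sigma_{\rm reg}^{(2j)}(W)+2\re\Big[\rho\sum_{m\ge-1}V_m\Big].
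\end{equation}
Both series converge geometrically. The function $\sigma_{\rm reg}=\sigma_{\rm ISR}-2\re(\rho Y)$ is explicit by Appendix~\ref{app:isr}, and $U_\nu$ is evaluated in Appendix~\ref{app:coef}. For the complete Gaussian, $U_\nu$ is a parabolic cylinder function of complex argument,
\begin{equation}\label{eq:U}
U_\nu^\infty=\Big(\frac{2S}\mu\Big)^{\nu}e^{-i\pi\nu/2}\,e^{-\zeta^2/4}D_\nu(i\zeta),\qquad\zeta=\frac{\mu-W}{S}.
\end{equation}

For a fit it is convenient to avoid the derivatives of $\sigma_{\rm reg}$, which can be done by the standard device of subtracting the singular terms~\cite{Davis}. Let $Y_N=\sum_{m\le N}y_m$, and let $V_m^\infty$ be Eq.~\eqref{eq:V} with $U_\nu^\infty$ in place of $U_\nu$. Let $t_i$ and $w_i$ be the $n$ Gauss-Hermite nodes and weights for $\gamma$, and put $E_i=W+St_i$. The finite form is
\begin{equation}\label{eq:finite}
\sigma^{[n]}(W)=\sum_{i=1}^nw_i\Big\{\sigma_{\rm ISR}(E_i)-2\re\big[\rho Y_{2n}(E_i)\big]\Big\}+2\re\Big[\rho\sum_{m\le2n}V_m^\infty\Big].
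\end{equation}
For $n=2$ the energies are $W\pm S$, with weights $\frac12$. For $n=3$ they are $W$ and $W\pm\sqrt3S$, with weights $\frac23$ and $\frac16$.

Suppose that $\lambda^2\ge4n+2$ and $\lambda S\le R$. For the KF function and $0.7~{\rm GeV}\le M\le11$~GeV, Appendix~\ref{app:err} proves
\begin{equation}\label{eq:bound}
\big|\sigma_{\rm obs}-\sigma^{[n]}\big|\le\sigma_*\left[7\,(2n-1)!!\Big(\frac SR\Big)^{2n}+\Big(7n+\frac M{4\Gamma}\Big)e^{-\lambda^2/2}\right],\qquad
\sigma_*=\|C\|+\frac{\|g\|}{dM^2},
\end{equation}
where $\|\cdot\|$ is the supremum over $\mathcal D\cup[s_0,s_d]$. The corresponding bound for any $F$ in Condition R is Eq.~\eqref{eq:genbound}. The expansion parameter is $S/R$, and the ratio $S/\Gamma$ is arbitrary.

Table~\ref{tab:err} evaluates the bound for $J/\psi$. We take $M=3096.9$~MeV, $\Gamma=92.6$~keV, $\sqrt{\Gamma_{ee}\Gamma_{\mu\mu}}=5.53$~keV, $W_{\min}=2$~GeV, $d=1/20$ and an interpolation with $\|v\|\le1.1$. Then $\|M^2/s\|<2.4$, $\|s/M^2\|=1.4$, $a_0<7.35\times10^{-4}$ and $a_0^2M/(2\Gamma)<9.02\times10^{-3}$, and Eq.~\eqref{eq:Cg} gives the listed values of $\sigma_*$. For $|W-M|\le50$~MeV, $S\le1$~MeV and $\lambda=10$, we have $R>94.8$~MeV.

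\begin{table}[!htp]
\caption{\label{tab:err}Upper bounds on $\sigma_*$ and on $|\sigma_{\rm obs}-\sigma^{[n]}|$ around $J/\psi$, in units of the continuum Born cross section $p(M^2)$. They hold for all phases. For five pions $|1+\mathcal C_2e^{i\Phi}|\le10$ is assumed.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Final state&$\sigma_*$&$n=2$&$n=3$&$n=4$\\ \hline
$\mu^+\mu^-$&3.2&$9\times10^{-7}$&$5\times10^{-10}$&$4\times10^{-13}$\\
$2(\pi^+\pi^-)\pi^0$&61&$2\times10^{-5}$&$9\times10^{-9}$&$7\times10^{-12}$
\end{tabular}
\end{ruledtabular}
\end{table}

Two known limits check the normalization and the branches. The leading term of the line shape is $-2\re[\rho\,\mathcal K(\beta_0)U^\infty_{\beta_0-1}]$. Without radiation it contains $e^{y^2/4}D_{-1}(y)=\sqrt{\pi/2}\,e^{y^2/2}\operatorname{erfc}(y/\sqrt2)$ at $y=i\zeta$, which gives the Voigt profile. Next let $\Gamma\to0$ at fixed $\Gamma_{ee}\Gamma_{\mu\mu}/\Gamma$. Then $\rho\to6\pi i\,\Gamma_{ee}\Gamma_{\mu\mu}/(M^3\Gamma)$, while $\im(2u)^{\beta-1}$ tends to $|2u|^{\beta-1}\sin\pi\beta$ above the resonance and to zero below it. With $\GE$ denoting Euler's gamma function, the leading term becomes
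\begin{equation}
\frac{6\pi^2\Gamma_{ee}\Gamma_{\mu\mu}}{M^2\Gamma}(1+\delta)\Big(\frac{2S}M\Big)^\beta\frac{\GE(1+\beta)}{\sqrt{2\pi}\,S}\,e^{-(W-M)^2/4S^2}D_{-\beta}\Big(\frac{M-W}S\Big).
\end{equation}
This agrees with the zero-width formula, Eq.~(14) of Ref.~\cite{KEDR}.

\section{Fit of the branching fraction and the phase}\label{sec:fit}

The most expensive task in Ref.~\cite{LZZ} is the confidence region of the branching fraction Br and the phase $\Phi$ for $2(\pi^+\pi^-)\pi^0$. The amplitude parameters can be eliminated from it algebraically, in the spirit of separable least squares~\cite{Golub}. Put $Z=\mathcal A(1+\mathcal C_2e^{i\Phi})=|Z|e^{i\theta}$, so that ${\rm Br}=|Z|^2\Gamma_{\mu\mu}/(M^4\Gamma)$. By linearity,
\begin{equation}\label{eq:lin}
\sigma_{\rm obs}=\mathcal A^2G_0+\mathcal A|Z|(G_1\cos\theta+G_2\sin\theta)+|Z|^2G_3 .
\end{equation}
With $p_0=4\pi\alpha^2/(3s^3)$, the functions $G_0,\dots,G_3$ are the observed cross sections for
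\[
(C,g)=(p_0v^2,0),\quad(0,a_0p_0sv),\quad(0,ia_0p_0sv),\quad\big(0,ia_0^2p_0s^2/(2M\Gamma)\big).
\]
They share the same $V_m$ and do not depend on $\mathcal A$, $\mathcal C_2$ or $\Phi$.

Fix Br and $0<|\Phi|<\pi$. The imaginary part of $Ze^{-i\Phi}$ gives $\mathcal A=|Z|\sin(\Phi-\theta)/\sin\Phi$, and $\mathcal A,\mathcal C_2\ge0$ means that $\theta$ lies between $0$ and $\Phi$. Let $\omega=e^{2i\theta}$. For a measurement $\sigma_i\pm\Delta_i$ at the energy $W_i$, Eq.~\eqref{eq:lin} gives $(\sigma_i-\sigma_{\rm obs})/\Delta_i=r_i+2\re(\eta_i\omega)$, where
\begin{align}
r_i&=\frac{\sigma_i}{\Delta_i}-\frac{|Z|^2}{2\Delta_i}\left[\frac{G_0}{\sin^2\Phi}+G_1-G_2\cot\Phi+2G_3\right]_{W_i},\nonumber\\
\eta_i&=\frac{|Z|^2e^{-i\Phi}}{4\Delta_i\sin\Phi}\left[\frac{G_0e^{-i\Phi}}{\sin\Phi}-iG_1-G_2\right]_{W_i}.
\end{align}
With $k_1=2\sum_ir_i\eta_i$ and $k_2=\sum_i\eta_i^2$, the sum of squares is
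\begin{equation}
\chi^2=\sum_i(r_i^2+2|\eta_i|^2)+2\re(k_1\omega+k_2\omega^2).
\end{equation}
Its global minimum lies at an end point, $\theta=0$ or $\theta=\Phi$, or at a root on the allowed arc of
\begin{equation}
2k_2\omega^4+k_1\omega^3-\bar k_1\omega-2\bar k_2=0 .
\end{equation}
At given $M$ and $S$, one evaluation of $G_0,\dots,G_3$ per scan point therefore determines the profile $\chi^2$ for all these values of Br and $\Phi$. Only the minimization over the nuisance parameters $M$ and $S$ remains numerical.

\section{Discussions and Conclusions}\label{sec:end}

We have extended the exact treatment of a resonance scan from the ISR integral to the observed cross section. Equation~\eqref{eq:exact} keeps the width, the interference, the hard-photon terms, the cut $W_{\min}$, and the energy dependence of $\beta$, of the form factor and of VP. Its finite version, Eq.~\eqref{eq:finite}, replaces the integral over the energy spread by two or three values of $\sigma_{\rm ISR}$ and a process-independent set of parabolic cylinder functions. Changing from the KF function to a higher-order one requires only the substitutions of Eq.~\eqref{eq:hat}, so the effect of the radiative function on a fit can be studied with the same formulas.

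The error bounds refer to the convolution for a given radiative function and a given VP interpolation. They do not include the uncertainties of these inputs or rounding errors. A VP interpolation with knots above $s_d$ is covered only through Eq.~\eqref{eq:stab}. Radiative functions that keep the threshold for real pairs at $x\sim m_e/E$ lie outside Condition R.

The forms apply to the $\psi$ and $\Upsilon$ states under Condition B. They should be most useful in the scans at BESIII and at future tau-charm factories, where many final states are fitted at the same energies and can share the functions $V_m$.

\appendix

\section{ANALYTIC FORMS OF ISR CORRECTED CROSS SECTIONS WITH VP}\label{app:isr}

Let $s_0<s_1<\dots<s_J\le s_d$ be the knots, $s_{J+1}=s$ and $X_j=1-s_j/s$. Suppose that on $[s_j,s_{j+1}]$ the functions $C$ and $g$ equal $C_j$ and $g_j$, which are holomorphic for $\re s'>s_*$, with $0\le s_*<s_0$. This includes splines in $s$ or $\sqrt s$, multiplied by arbitrary powers of $s$ and by two-body phase space factors with threshold below $W_{\min}$.

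Consider a term $\varphi(x)x^{\nu-1}\log^kx$ of $F$, with $\nu=\beta$ or $\nu=1$. Let $\psi(x)=\sum_m\psi_mx^m$ stand for $\varphi(x)C_j(s(1-x))$ or $\varphi(x)g_j(s(1-x))$. It is holomorphic for $|x|<1-s_*/s$, and this radius exceeds $b$ and $|z|$. Write
\begin{equation}
\frac{\psi(x)}{z-x}=\frac{\psi(z)}{z-x}-\sum_{m\ge0}\tilde\psi_mx^m,\qquad\tilde\psi_m=\sum_{l>m}\psi_l\,z^{l-m-1}.
\end{equation}
Termwise integration and Euler's integral for ${}_2F_1$ give
\begin{align}
\mathcal J_\nu[\psi]\equiv\int_0^Xx^{\nu-1}\psi\,\dd x&=\sum_{m\ge0}\frac{\psi_mX^{\nu+m}}{\nu+m},\\
\mathcal I_\nu[\psi]\equiv\int_0^X\frac{x^{\nu-1}\psi}{z-x}\dd x&=\frac{\psi(z)X^\nu}{\nu z}\,{}_2F_1\Big(1,\nu;1+\nu;\frac Xz\Big)-\sum_{m\ge0}\frac{\tilde\psi_mX^{\nu+m}}{\nu+m}.
\end{align}
Since $\im z>0$, the argument $X/z$ is off the branch cut. The term contributes
\begin{equation}\label{eq:pieces}
\sum_{j=0}^J\partial_\nu^k\left[\mathcal J_\nu[\varphi C_j]+\frac2s\re\mathcal I_\nu[\varphi g_j]\right]_{X=X_{j+1}}^{X=X_j}
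\end{equation}
to $\sigma_{\rm ISR}$, where the derivative is taken at fixed $\varphi$ and the bracket is zero at $X=0$. For $\delta_{\rm D}(x)$ and $[x^{-1}\log^kx]_+$, omit the derivative and take the coefficients of $1/\nu$ and $\nu^k/k!$ at $\nu=0$.

For any $x_*$ with $b<x_*<1-s_*/s$, Cauchy's estimate bounds both $|\psi_m|$ and $(x_*-|z|)|\tilde\psi_m|$ by $x_*^{-m}\max_{|x|=x_*}|\psi|$. The series thus converge at least as fast as $(b/x_*)^m$.

\section{ANALYTIC FORMS OF THE COEFFICIENTS AND GAUSSIAN MOMENTS}\label{app:coef}

For the KF function, $h=\sum_{j\ge1}(2-2^{-j})u^j/j$ gives $\Psi=-\mathcal K(\beta)\exp\sum_{j\ge1}q_ju^j$, with
\begin{equation}
q_j=\frac{2^{-j}+\beta_0(2-2^{-j})-\kappa L}{j}-\kappa\sum_{l=1}^{j-1}\frac{2-2^{-l}}{l(j-l)}.
\end{equation}
Define $e_0=1$ and $me_m=\sum_{j=1}^mjq_je_{m-j}$. Since $\mathcal K(\beta)=(1-u)^{\kappa\partial_{\beta_0}}\mathcal K(\beta_0)$,
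\begin{equation}
A_m=-\sum_{j=0}^m(-1)^je_{m-j}\binom{\kappa\partial_{\beta_0}}{j}\mathcal K(\beta_0).
\end{equation}
The $B_m$ follow by multiplying the elementary power series in Eq.~\eqref{eq:gen}. The first coefficients are
\begin{align}
A_0&=-\mathcal K(\beta_0),\qquad A_1=-\Big(\frac12+\frac32\beta_0-\kappa L\Big)\mathcal K(\beta_0)+\kappa\mathcal K'(\beta_0),\nonumber\\
B_0&=-\Big(\beta_0+\frac{\beta_0^2}4\Big)L-\beta_0^2P_1(L),\nonumber\\
B_1&=-\frac32\Big(\beta_0+\frac{\beta_0^2}4\Big)+\Big(\kappa+\frac{\kappa\beta_0}2-3\beta_0-\frac54\beta_0^2\Big)L+(2\kappa\beta_0-3\beta_0^2)P_1(L).
\end{align}

For the moments, $2u=(2S/\mu)(\zeta-t)$ with $\im\zeta<0$. The generating function of the Hermite polynomials gives $\gamma(t)=\gamma(\zeta)\sum_j{\rm He}_j(\zeta)(\zeta-t)^j/j!$. For finite $\lambda$ we integrate term by term and find
\begin{equation}
U_\nu=\Big(\frac{2S}\mu\Big)^\nu\gamma(\zeta)\sum_{j\ge0}\frac{{\rm He}_j(\zeta)}{j!}\,\frac{(\zeta+\lambda)^{\nu+j+1}-(\zeta-\lambda)^{\nu+j+1}}{\nu+j+1}.
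\end{equation}

For $\lambda=\infty$ put $y=i\zeta$, so that $\re y>0$ and $(\zeta-t)^\nu=e^{-i\pi\nu/2}(y-it)^\nu$. For $\re\nu<0$, the Laplace representation of $(y-it)^\nu$ yields
\begin{equation}
\int_{-\infty}^\infty\gamma(t)(y-it)^\nu\dd t=\frac1{\GE(-\nu)}\int_0^\infty\tau^{-\nu-1}e^{-y\tau-\tau^2/2}\dd\tau=e^{y^2/4}D_\nu(y),
\end{equation}
by Eq.~12.5.1 of Ref.~\cite{DLMF}. The first and last expressions are entire in $\nu$, which proves Eq.~\eqref{eq:U}. The derivatives in $\nu$ may be taken term by term in the Taylor series
\begin{equation}
e^{y^2/4}D_\nu(y)=\sqrt\pi\sum_{j\ge0}\binom\nu j\frac{2^{(\nu-j)/2}\,y^j}{\GE\big((1-\nu+j)/2\big)}.
\end{equation}
An integration by parts gives
\begin{equation}
U^\infty_{\nu+1}=2\Big(1-\frac W\mu\Big)U^\infty_\nu+\nu\Big(\frac{2S}\mu\Big)^2U^\infty_{\nu-1}.
\end{equation}
Only the orders $\beta_0-1$, $\beta_0$, $-1$ and $0$, with their $\nu$ derivatives, therefore have to be evaluated.

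\section{ERROR BOUND FOR THE FINITE FORM}\label{app:err}

\emph{General radiative function.} Let $N=2n$, $f=\sigma_{\rm ISR}-2\re(\rho Y_N)$ and
\begin{equation}
K=\max_\Omega|\sigma_{\rm reg}|+c|\rho| .
\end{equation}
By Eq.~\eqref{eq:c}, $|Y-Y_N|\le2c|4u|^N$ for $|u|\le1/8$ and $|\arg u|\le5$. A point of the window has $|u|\le0.055$ and $|\arg u|<\pi$, so the open disc of radius $|u|$ around it lies in this region. For $0\le j\le N$, Cauchy's estimate on that disc gives
\[
\frac{|\partial_E^j(Y-Y_N)|}{j!}\le2c\,|8u|^{N-j}\Big(\frac8M\Big)^j\le2c\,(0.44)^NR^{-j}\le\frac c2R^{-j},
\]
where we used $R\le M/20$. Adding Cauchy's estimate for $\sigma_{\rm reg}$, we obtain $|f^{(j)}|/j!\le KR^{-j}$ throughout the window.

Let $T$ be the Taylor polynomial of $f$ at $W$ of degree $N-1$, and let $Q$ denote the Gauss-Hermite sum. Since $Q[T]=\langle T\rangle_\infty$,
\begin{equation}\label{eq:diff}
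\sigma_{\rm obs}-\sigma^{[n]}=\langle f-T\rangle_\lambda-Q[f-T]-\int_{|t|>\lambda}\dd t\,\gamma(t)\big[T+2\re(\rho Y_N)\big].
\end{equation}
The nodes are the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$. Hence $|t_i|\le2\sqrt{n-1}<\lambda$. In the window $|f-T|\le K(St/R)^N$, and $Q[t^N]=(2n-1)!!-n!$. Each of the first two terms in Eq.~\eqref{eq:diff} is thus at most $(2n-1)!!\,K(S/R)^N$ in modulus.

In the last term put $\tau=|t|/\lambda\ge1$. Since $\lambda S\le R$, we have $|T|\le NK\tau^{N+1}$. Moreover $\Gamma/(2.001M)\le|u|\le\tau/16$ and $M/\Gamma\ge100$. Summing Eq.~\eqref{eq:c} then gives $|Y_N|\le0.52\,c\,(M/\Gamma)^q\tau^{N+1}$, where $q=2$ if $F$ contains distributions and $q=1$ otherwise. Finally, $\tau\le e^{(|t|-\lambda)/\lambda}$ and $\gamma(t)\le\gamma(\lambda)e^{-\lambda(|t|-\lambda)}$, so that for $\lambda^2\ge2N+2$
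\[
\int_{|t|>\lambda}\gamma(t)\,\tau^{N+1}\dd t\le\frac{4\gamma(\lambda)}\lambda\le e^{-\lambda^2/2}.
\]
Altogether,
\begin{equation}\label{eq:genbound}
\big|\sigma_{\rm obs}-\sigma^{[n]}\big|\le2K(2n-1)!!\Big(\frac SR\Big)^{2n}+\Big[2nK+1.04\,c|\rho|\Big(\frac M\Gamma\Big)^q\Big]e^{-\lambda^2/2}.
\end{equation}

\emph{The constant $c$ for the KF function.} Let $0.7~{\rm GeV}\le M\le11$~GeV and $|u|\le1/4$. Then
\[
\re\beta\ge0.059,\quad|\beta|\le0.091,\quad|\beta-\beta_0|\le0.0027,\quad|\im\beta_0|\le5\times10^{-5}.
\]
Replacing each Taylor coefficient by its modulus gives $|h|\le\log\frac{14}9<0.45$, $|1+\delta|\le1.08$ and $|\mathcal K|\le1.095$. In the same way $|f_0|\le0.155$ and $|f_1|\le0.0116$ for arguments of modulus at most $7/9$. Define
\[
\Theta(\Lambda)=0.155\,\Lambda+0.0116\,P_1(\Lambda).
\]
Equation~\eqref{eq:gen} gives $|\Psi|\le1.31e^{0.0027|L|}$ and $|\Xi|\le\frac{16}9\Theta(|L|+0.45)$. The coefficients $A_m$ and $B_m$ are bounded by $4^m$ times these expressions.

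Now let $u\neq0$ be arbitrary with $|\arg u|\le5$. Then $|(2u)^{\beta_0}|e^{0.0027|L|}\le1.014\max(1,|2u|)$, and so
\[
\frac{|y_m|}{|4u|^{m-1}}\le2.66\max(1,|2u|)+\frac{16}9|4u|\,\Theta\Big(\big|\log|2u|\big|+5.45\Big).
\]
The last term increases with $|u|$ up to $|8u|=1$, where it is below 1.21. For $|8u|\ge1$ the argument of $\Theta$ is at most $6.84|8u|^{1/2}$, so the term is below $1.21|8u|^2$. Hence Eq.~\eqref{eq:c} holds with $c=4$.

\emph{The regular part for the KF function.} For $E\in\Omega$ we have $|\im\beta|\le5\times10^{-4}$. On the circle $|x|=5d\le1/4$, Eq.~\eqref{eq:KFhat} gives
\[
|x\hat F|\le1.097+\tfrac14\Theta(\log4+\pi)\le1.31 .
\]
Along $[0,5d]$ and $\ell$ put $\xi=\re x$. On the first segment of $\ell$ the real part of $x$ grows by at least $d$, and its imaginary part changes by at most $2d$. The second segment has the direction of $1/s$, and $|\arg s|<0.11$. Thus $\xi$ increases within $[0,1)$ and $|\dd x|\le\sqrt5\,\dd\xi$ on the whole path. Using $|1-x|\le1$, $|x|<1$ and $-\log(1-x)/x=\int_0^1\dd\tau/(1-\tau x)$, we find
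\[
|F|\le1.081|\beta|\,\xi^{\re\beta-1}+|\beta|+|\beta|^2\left[\log\frac1\xi+\frac\pi2+\frac34-\frac{\log(1-\xi)}{2\xi}\right].
\]
The integral of the right side over $0<\xi<1$ is below 1.207, so $\int|F||\dd x|\le2.7$. Equations~\eqref{eq:reg}--\eqref{eq:geo2} now give
\[
|\sigma_{\rm reg}|\le2.7\|C\|+\frac{2\|g\|}{dM^2}\left[\frac{2.7}3+\frac{1.31}{2.6\,(0.95)^2}\right]\le3\sigma_* .
\]
Since $|\rho|\le\|g\|/M^2\le\sigma_*/20$, it follows that $K\le3.2\sigma_*$. Inserting these values, $c=4$ and $q=1$ in Eq.~\eqref{eq:genbound} proves Eq.~\eqref{eq:bound}.

\end{document}
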